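\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\yh}{\widehat{y}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\twist}[1]{\overleftarrow{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{Dimer partition functions on surfaces as twists of theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marsh and Scott identified the dimer partition functions of a Postnikov diagram with twisted Pl\"ucker coordinates, and asked what happens on other surfaces. We extend their formula to bipartite graphs on every compact oriented surface with boundary, with no reducedness or consistency hypothesis. Each flip class of dimer configurations contributes a single theta function, which is the twist of another explicit theta function. It is a cluster monomial exactly when the flipped faces cover a disjoint union of discs. In particular, dimer partition functions are positive Laurent polynomials in every cluster. On a closed surface we determine exactly which flip classes give theta functions, and show that the others do so after multiplication by any one face variable. The main tool is a bound on the support of a theta function by modules over an arbitrary Jacobian algebra.
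\end{abstract}

\maketitle

\section{Introduction}

A Postnikov diagram determines a seed of the cluster algebra $\mathbb{C}[\mathrm{Gr}_{k,n}]$, whose variables $x_f$ are indexed by the faces of a bipartite graph $G$ in a disc. Marsh and Scott \cite[Thm.~1.1]{MS} weighted the edges of $G$ by monomials in these variables and proved that
\begin{equation}\label{e:MS}
\frac{\mathcal{D}_{G(I)}}{\prod_{f\text{ internal}}x_f}=\twist{[I]}.
\end{equation}
Here $G(I)$ is $G$ with the boundary vertices in $I$ deleted, $\mathcal{D}_{G(I)}$ is the weighted sum of its dimer configurations (perfect matchings), and $\twist{[I]}$ is the twist of a Pl\"ucker coordinate. The left hand side makes sense for a bipartite graph on any oriented surface $\Sigma$. In \cite[\S12]{MS} they asked when it is a cluster variable, and what should take the place of the twist. In this paper we answer these questions.

Several extensions of \eqref{e:MS} are known in the disc. Muller and Speyer \cite{MuS} proved it for all reduced plabic graphs, and \c{C}anak\c{c}\i, King and Pressland \cite{CKP} interpreted it as a cluster character formula. Banaian et al.\ \cite{BCG} expanded the twist of any element of $\mathbb{C}[\mathrm{Gr}_{k,n}]$ using higher dimer covers. Carvalho and Lei \cite{CL} extended the minimal matchings of \cite{MuS} to plabic fences. Closest to our work, M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} showed that the dimer configurations of a connected plane bipartite graph give the $F$-polynomial of a cluster variable, provided that every edge lies in one of them.

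On other surfaces cluster variables do not suffice. We replace Pl\"ucker coordinates by the \emph{theta functions} $\vartheta_m$ of Gross, Hacking, Keel and Kontsevich \cite{GHKK}, which include all cluster monomials. The twist is defined by crossing all the walls of their scattering diagram (Definition~\ref{d:twist}).

Let $G$ be a surface graph in $\Sigma$ (Definition~\ref{d:graph}). Write $x^{m(\delta)}$ for the contribution of a dimer configuration $\delta$ to the left hand side of \eqref{e:MS}. If $\delta$ contains every second side of an internal face, we may \emph{flip} that face by exchanging these sides for the others. A flip either \emph{raises} or \emph{lowers} the face. An equivalence class $\C$ under flips is \emph{anchored} if some face of $G$ is never flipped in $\C$. This is automatic when $\partial\Sigma\neq\emptyset$. An anchored class has a lowest element $\delta_-$ and a highest element $\delta_+$, and we set
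$$Z_\C=\sum_{\delta\in\C}x^{m(\delta)}y^{h(\delta)}.$$
Here the $y_f$ are principal coefficients, and $h(\delta)_f$ is the net number of times that $f$ is raised in passing from $\delta_-$ to $\delta$. We prove the following.

\begin{theorem}\label{t:main}
Let $\C$ be an anchored flip class of a surface graph $G$. Then $Z_\C=\vartheta_{m(\delta_-)}$, and at $y=1$ this equals $\twist{\vartheta_{-m(\delta_+)}}$. In particular, if $\partial\Sigma\neq\emptyset$, then for every set $I$ of boundary vertices we have, at $y=1$,
$$\frac{\mathcal{D}_{G(I)}}{\prod_{f\text{ \rm internal}}x_f}=\sum_\delta\twist{\vartheta_{-m(\delta)}},$$
where $\delta$ runs over the dimer configurations of $G(I)$ in which no face can be raised.
\end{theorem}

For a Postnikov diagram the sum has one term, and the formula becomes \eqref{e:MS} up to coefficients (Remark~\ref{r:grassmannian}). The question about cluster variables has a topological answer.

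\begin{theorem}\label{t:monomial}
Let $\C$ be an anchored flip class. Then $Z_\C$ is a cluster monomial if and only if the union of the closures of the faces flipped in $\C$ is a disjoint union of closed discs.
\end{theorem}

The hypothesis that $\C$ is anchored is exactly what is needed, and a single extra factor deals with the remaining classes. For these classes, which occur only on closed surfaces, heights are defined up to an additive constant. So $Z_\C$ is defined, up to a monomial in $y$, once we impose $\prod_fy_f=1$.

\begin{theorem}\label{t:closed}
Let $\C$ be a flip class which is not anchored, and impose $\prod_fy_f=1$. Then, up to monomials in $y$:
\begin{enumerate}[\rm(a)]
\item $x_fZ_\C$ is a theta function for every face $f$;
\item $Z_\C$ is not a theta function, nor a sum of theta functions.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:main} implies that dimer partition functions on surfaces with boundary stay positive Laurent polynomials under all mutations, including those which do not come from moves on the graph. For domino tilings of a cylinder this was conjectured by Galashin and Pylyavskyy \cite[\S3.5]{GP}, who proved the Laurent property in that case. Among related results, Williams \cite{Wi} identified the open relativistic Toda Hamiltonians with cluster characters, and Mandel and Qin \cite{MQ} showed that the bracelets of a triangulated surface are theta functions. Cheung, Magee, Mandel and Muller \cite{CMMM} showed that theta functions survive the unfreezing of vertices if they remain finite combinations of theta functions. They applied this to loop elements, assuming the full Fock--Goncharov conjecture.

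We make no such assumption, and the main difficulty is that $\vartheta_{m(\delta_-)}$ might be an infinite series with terms outside $Z_\C$. We exclude these terms using Theorem~\ref{t:support}, which applies to every quiver. It says that each term of a theta function is witnessed by a framed module over the Jacobian algebra of \emph{any} potential, degenerate or not. The proof compares the cluster scattering diagram with a cohomological version of Bridgeland's stability scattering diagram \cite{Br}, using the theorems of Davison and Meinhardt \cite{DMe}. The idea of deriving positivity of scattering diagrams from those theorems is due to Davison and Mandel \cite{DMa}.

We proceed as follows. Section~\ref{s:dimer} treats the combinatorics of flips, and Section~\ref{s:theta} recalls theta functions and defines the twist. We prove the support bound in Section~\ref{s:support} and Theorem~\ref{t:main} in Section~\ref{s:main}, and give an example in Section~\ref{s:example}. Theorems~\ref{t:monomial} and~\ref{t:closed} are proved in Sections~\ref{s:monomial} and~\ref{s:closed}. The latter section also states a question which we leave open.

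\section{Dimer partition functions}\label{s:dimer}

In this section we define the weights and describe flip classes by height functions. Let $\Sigma$ be a compact connected oriented surface.

\begin{defn}\label{d:graph}
A \emph{surface graph} is a finite nonempty bipartite graph $G$ embedded in $\Sigma$, possibly with multiple edges, such that:
\begin{enumerate}[(a)]
\item $G$ meets $\partial\Sigma$ in a (possibly empty) set of black vertices of degree one, called \emph{boundary vertices};
\item the other vertices, called \emph{internal}, have degree at least two;
\item the faces which do not meet $\partial\Sigma$, called \emph{internal}, are open discs.
\end{enumerate}
A \emph{dimer configuration} is a set $\delta$ of edges containing exactly one edge at each internal vertex. We identify $\delta$ with its indicator function.
\end{defn}

The dimer configurations of $G(I)$ are those which miss exactly the boundary vertices in $I$. The graphs of \cite{MS} satisfy (a) after blow-ups at the boundary, and these do not change the partition function \cite[\S7]{MS}.

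Let $F$ be the set of faces and $J\subseteq F$ the set of internal faces. We regard each edge as an arrow between the faces on its two sides, crossing the edge with the white end on the left. The edges at an internal vertex $v$ then form an oriented cycle $c_v$. The sides of an internal face are alternately \emph{incoming} and \emph{outgoing}. An edge with the same face on both sides is a loop, and counts as one side of each kind. Put
$$b_{ij}=\#\{i\to j\}-\#\{j\to i\},\qquad \yh_j=y_j\prod_{i\in F}x_i^{b_{ij}}\qquad(i\in F,\ j\in J).$$
We work in the cluster algebra with this exchange matrix and principal coefficients $y_j$. The variables $x_i$ with $i\notin J$ are frozen, and may have negative exponents in a cluster monomial.

As in \cite{MS}, the weight $w_a$ of an edge $a$ is the product of the face variables over the corners at its white end, omitting the two corners next to $a$. Define $m(\delta)\in\Z^F$ by
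$$x^{m(\delta)}=\prod_{a\in\delta}w_a\Big/\prod_{f\in J}x_f.$$

\begin{lemma}\label{l:local}
Let $\delta$ be a dimer configuration and $f$ an internal face with $2d$ sides.
\begin{enumerate}[\rm(a)]
\item We have $m(\delta)_f=d-1-\#\{\text{sides of $f$ in $\delta$}\}$. This is at least $-1$, with equality if and only if $\delta$ contains all the incoming sides or all the outgoing sides of $f$.
\item In the case of equality, the boundary of $f$ is a simple cycle.
\item If $\delta$ contains all the incoming sides of $f$, then replacing them by the outgoing sides gives a dimer configuration, and multiplies $x^{m(\delta)}$ by $\prod_ix_i^{b_{if}}$.
\end{enumerate}
\end{lemma}

We call the move in (c) \emph{raising} $f$, and its inverse \emph{lowering} $f$.

\begin{proof}
Every white vertex is covered once. So $\prod_{a\in\delta}w_a$ is the product of the face variables over all white corners, divided by $x_ix_j$ for each edge $i\to j$ of $\delta$. This gives the formula in (a). Consecutive sides of $f$ are distinct edges with a common vertex, so they cannot both lie in $\delta$. The rest of (a) follows.

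In the case of equality no edge is both incoming and outgoing. Hence the $d$ sides in $\delta$ are distinct edges, and so are disjoint. This gives (b), and (c) follows from (b) and the description of the weight.
\end{proof}

To treat Theorems~\ref{t:main} and~\ref{t:closed} together, fix $P\subseteq J$ with $|P|\leq1$. A \emph{$P$-class} is an equivalence class under flips at faces outside $P$. It is \emph{anchored} if some face is involved in none of these flips, which is automatic if $P\neq\emptyset$. Flip classes are the case $P=\emptyset$.

Fix an element $\delta$ of a $P$-class $\C$. For $h\in\Z^J$, extended by zero to $F$, put
$$\delta^h(a)=\delta(a)+h_i-h_j\qquad\text{for each edge }a\colon i\to j.$$
The sum of $\delta^h$ over the edges at a vertex does not depend on $h$. So $\delta^h$ is a dimer configuration whenever it is nonnegative, and in this case we call $h$ \emph{admissible}. Call two admissible vectors \emph{adjacent} if they differ by a basis vector $\e_f$, where $f\notin P$ has no loop. Adjacencies are exactly the flips at faces outside $P$. Hence the connected component $\wt{\C}$ of $0$ maps onto $\C$. The next lemma is a form of Propp's lattice theorem \cite{Pr}.

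\begin{lemma}\label{l:box}
The set $\wt{\C}$ is closed under componentwise minimum and maximum. If $h\leq h'$ lie in $\wt{\C}$, then so does every admissible $k$ with $h\leq k\leq h'$, and $h$ is joined to $h'$ by a path of such vectors.
\end{lemma}
\begin{proof}
Admissibility is given by the inequalities $h_j-h_i\leq\delta(a)$, which are preserved by minima and maxima. For admissible $k$, the maps $\min(\cdot,k)$ and $\max(\cdot,k)$ send adjacent vectors to adjacent or equal vectors. Now take a path between two elements $h,h'$ of $\wt{\C}$. Applying $\min(\cdot,h)$ or $\max(\cdot,h)$ to it proves the first claim. If $h\leq k\leq h'$, then applying $\min(\cdot,k)$ joins $h$ to $k$. Applying $\max(h,\min(\cdot,h'))$ proves the last claim.
\end{proof}

\begin{corollary}\label{c:heights}
An anchored $P$-class $\C$ has a unique element $\delta_-$ in which no face outside $P$ can be lowered, and a unique element $\delta_+$ in which none can be raised. There is $H\in\Z^J_{\geq0}$ with $\delta_+=\delta_-^H$ such that $h\mapsto\delta_-^h$ is a bijection
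$$\{h\in\Z^J:0\leq h\leq H,\ \delta_-^h\geq0\}\longrightarrow\C.$$
The faces flipped in $\C$ are those with $H_f>0$.
\end{corollary}
\begin{proof}
Since $\Sigma$ is connected, $\delta^h$ determines $h\in\Z^F$ up to a constant. All elements of $\wt{\C}$ vanish at a face which is never flipped, so $\wt{\C}\to\C$ is a bijection. Thus $\wt{\C}$ is finite and has a least and a greatest element. Taking the least one as base point, the claims follow from Lemma~\ref{l:box}.
\end{proof}

By Lemma~\ref{l:local}(c), we have $Z_\C=x^{m(\delta_-)}\sum_h\yh^h$, summed over these $h$.

\section{Theta functions and the twist}\label{s:theta}

In this section we recall what we need from \cite{GHKK} and define the twist. Here and in Section~\ref{s:support}, $J$ is any finite set and $B=(b_{ij})$ is any skew-symmetric integer $J\times J$ matrix. We suppress frozen variables, so that $\yh^n=y^nx^{Bn}$. To restore them, one keeps the same series in $\yh$ and allows frozen components in the leading exponent. Put $N^+=\Z^J_{\geq0}\setminus\{0\}$, $\one=(1,\dots,1)$ and $|n|=n\cdot\one$. Working \emph{to order $k$} means discarding terms with $|n|>k$.

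For $n\in N^+$, let $\partial_n$ be the derivation of $\mathbb{Q}[x^{\pm1}][[y]]$ which kills the $y_j$ and sends $x^m$ to $(n\cdot m)x^m\yh^n$. Then $[\partial_n,\partial_{n'}]=(n\cdot Bn')\partial_{n+n'}$. Let $\GG$ be the group of exponentials of formal sums of multiples of the $\partial_n$. It contains the automorphisms
$$T_n=\exp\sum_{r\geq1}\frac{(-1)^{r-1}}{r^2}\partial_{rn}\colon\quad x^m\mapsto x^m(1+\yh^n)^{n\cdot m}.$$
For $\theta\in\R^J$, each $\Phi\in\GG$ factors uniquely as $\Phi^\theta_+\Phi^\theta_0\Phi^\theta_-$, where the logarithms of the three factors involve only those $n$ with $n\cdot\theta>0$, $n\cdot\theta=0$ and $n\cdot\theta<0$ respectively.

We call $\theta$ \emph{generic} if it is orthogonal to no nonzero integer vector. For primitive $n\in N^+$, we call $\theta$ a \emph{general point of $n^\perp$} if the integer vectors orthogonal to it are the multiples of $n$. At such a point, $\Phi^\theta_0$ has the form $x^m\mapsto x^m\varphi^{n\cdot m}$ for a series $\varphi$ in $\yh^n$. We write $c_n(\Phi,\theta)$ for the coefficient of $\yh^n$ in $\varphi$, which is also the coefficient of $\partial_n$ in $\log\Phi^\theta_0$.

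We use the following facts. The first two are due to Kontsevich and Soibelman; see \cite[Thm.~1.17, Prop.~1.20, Thm.~1.21]{GHKK}. The third is \cite[Thm.~1.13]{GHKK}.
\begin{enumerate}[(S1)]
\item Attach $\Phi_0^\theta$ to a crossing of $n^\perp$ at a general point $\theta$ from the positive side to the negative side, and its inverse to the opposite crossing. The composite of these \emph{wall-crossings} along a path depends only on the endpoints. From the positive orthant to the negative orthant it equals $\Phi$.
\item To any fixed order, $\Phi_0^\theta$ takes the same value at all general points of $n^\perp$ close enough to $Bn$. This defines the \emph{incoming part} $\In_n(\Phi)$. The incoming parts can be prescribed freely, and their values to order $k$ determine $\Phi$ to order $k$.
\item Define $\Phi_B$ by requiring that $\In_{\e_j}(\Phi_B)=T_{\e_j}$ for $j\in J$ and that all other incoming parts are trivial. Its wall-crossings form the \emph{cluster scattering diagram}. We have $c_n(\Phi_B,\theta)\geq0$.
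\end{enumerate}

For $g\in\Z^J$ and generic $\theta$, the sum over broken lines for $\Phi_B$ with initial exponent $g$ and endpoint $\theta$ is a series
$$\vartheta_{g,\theta}=x^g\Big(1+\sum_{n\in N^+}\kappa_n(\theta)\yh^n\Big),\qquad\kappa_n(\theta)\in\Z_{\geq0}.$$
The \emph{theta function} $\vartheta_g$ is its value for $\theta$ in the positive orthant.
\begin{enumerate}[(T1)]
\item Wall-crossing from $\theta$ to $\theta'$ sends $\vartheta_{g,\theta}$ to $\vartheta_{g,\theta'}$ \cite[Thm.~3.5]{GHKK}.
\item We have $\kappa_n(\theta)=0$ for $\theta$ close enough to $g+Bn$. Indeed, the last bend of a contributing broken line would lie on $\theta+\R_{\geq0}(g+Bn)$, which meets no hyperplane $d^\perp$ with $d\in N^+$ and $|d|\leq|n|$.
\item If $\vartheta_g$ is a Laurent polynomial, then it is a Laurent polynomial with nonnegative coefficients in every cluster \cite[Thm.~4.4, Prop.~7.1]{GHKK}.
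\item A cluster monomial with $g$-vector $g$ equals $\vartheta_g$. In this case $\vartheta_{g,\theta}=x^g$ on an open cone whose closure contains $g$ \cite[Cor.~3.9, Thm.~4.9]{GHKK}.
\end{enumerate}

\begin{defn}\label{d:twist}
Let $\iota$ invert all the variables $x_i$ and fix the $y_j$. The \emph{twist} of a series $\vartheta$ is $\twist{\vartheta}=\iota(\Phi_B(\vartheta))$.
\end{defn}

This is the Donaldson--Thomas transformation of Kontsevich and Soibelman. It is a ring automorphism, and is defined whether or not there is a maximal green sequence.

\begin{lemma}\label{l:twist}
The twist of $\vartheta_{-g}$ is the theta function with exponent $g$ for the matrix $-B$.
\end{lemma}
\begin{proof}
Apply $\theta\mapsto-\theta$ to the walls and $\iota$ to their series. This conjugates all wall-crossings by $\iota$ and sends $Bn$ to $-Bn$. By (S2), the result is the cluster scattering diagram of $-B$. The same operation matches broken lines with initial exponent $-g$ ending in the negative orthant with those with initial exponent $g$ ending in the positive orthant. The former sum to $\Phi_B(\vartheta_{-g})$, by (S1) and (T1).
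\end{proof}

The next two lemmas are of a standard kind; for the use of framings, compare \cite{Br}. We include proofs in our conventions.

\begin{lemma}\label{l:restrict}
Let $\wt{B}$ be a skew-symmetric extension of $B$ to $\wt{J}\supseteq J$. For $n\in N^+$ primitive and a general point $\wt\theta$ of $n^\perp\subseteq\R^{\wt{J}}$, the wall-crossing of $\Phi_{\wt{B}}$ at $\wt\theta$ is given by the same series in $\yh^n$ as that of $\Phi_B$ at $\wt\theta|_J$.
\end{lemma}
\begin{proof}
Killing the $\partial_d$ with $d\notin\Z^J$ gives a homomorphism to $\GG$. It takes the factorization at $\wt\theta$ to the factorization at $\wt\theta|_J$. Since $(\wt{B}n)|_J=Bn$, the image of $\Phi_{\wt{B}}$ has the same incoming parts as $\Phi_B$, and so equals it.
\end{proof}

\begin{lemma}\label{l:framing}
Extend $B$ to a skew-symmetric matrix $B^\sharp$ on $J\sqcup\{\infty\}$ by $b_{j\infty}=g_j$. For generic $\theta\in\R^J$ and $n\in\Z^J_{\geq0}$, the coefficient of $x^g\yh^n$ in $\vartheta_{g,\theta}$ equals
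$$\gamma_n(\theta):=c_{n+\e_\infty}\big(\Phi_{B^\sharp},(\theta,-n\cdot\theta)\big).$$
\end{lemma}
\begin{proof}
Work modulo $y_\infty^2$ and to a fixed order, and put $S_\theta=\yh_\infty\sum_n\gamma_n(\theta)\yh^n$. Take $L$ large. Wall-crossing along the segment from $(\theta,L)$ to $(\theta,-L)$ sends $x_\infty$ to $x_\infty(1+S_\theta)$. By Lemma~\ref{l:restrict}, a path from $\theta$ to $\theta'$ gives the same automorphism $\mathfrak{p}$ at height $L$ and at height $-L$, and $\mathfrak{p}$ fixes $x_\infty$. So (S1) gives $\mathfrak{p}(S_\theta)=S_{\theta'}$. Set $x_\infty=1$ and note that $\yh_\infty=y_\infty x^g$. It follows that the series $x^g\sum_n\gamma_n(\theta)\yh^n$ obey the rule (T1).

We compare them with the $\vartheta_{g,\theta}$ by induction on $|n|$, starting from $\gamma_0=1$. If the terms of lower order agree for all $\theta$, then the difference of the coefficients of $x^g\yh^n$ is unchanged by wall-crossing. We may therefore take $\theta$ close to $g+Bn$. Then $(\theta,-n\cdot\theta)$ is close to $(g+Bn,-n\cdot g)=B^\sharp(n+\e_\infty)$. So $\gamma_n(\theta)=0$ by the definition of $\Phi_{B^\sharp}$, while $\kappa_n(\theta)=0$ by (T2).
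\end{proof}

\section{Supports of theta functions}\label{s:support}

In this section we bound the support of a theta function using quiver representations. Our quivers are finite and have no loops, but may have $2$-cycles. The matrix of a quiver is given by $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$. A \emph{potential} $W$ is a finite linear combination of cycles. A \emph{module} is a finite-dimensional nilpotent complex representation on which all the cyclic derivatives $\partial W/\partial a$ vanish.

\begin{theorem}\label{t:support}
Let $Q$ be a quiver with matrix $B$. Form $Q^\sharp$ by adding a vertex $\infty$ and arrows between $\infty$ and $J$, and put $g_j=\#\{j\to\infty\}-\#\{\infty\to j\}$. Let $W^\sharp$ be any potential on $Q^\sharp$. If $x^g\yh^n$ occurs in $\vartheta_g$, then $(Q^\sharp,W^\sharp)$ has a module $V$ of dimension vector $n+\e_\infty$ which is generated by $V_\infty$.
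\end{theorem}

The first step is to show that extra incoming walls can only increase the coefficients $c_n$. We use the change of lattice trick of \cite[App.~C]{GHKK}. By a \emph{positive product} we mean a product of automorphisms $T_d$ in which each $d$ occurs finitely many times.

\begin{lemma}\label{l:monotone}
Suppose that every incoming part of $\Psi\in\GG$ is a positive product, and that $T_{\e_j}$ is a factor of $\In_{\e_j}(\Psi)$ for all $j\in J$. Then $c_n(\Psi,\theta)\geq c_n(\Phi_B,\theta)$ for every primitive $n\in N^+$ and every general point $\theta$ of $n^\perp$.
\end{lemma}
\begin{proof}
We work to a fixed order $k$. List the factors of the incoming parts of $\Psi$ which are nontrivial to this order as $T_{d_j}$, $j\in\wt{J}$, where $J\subseteq\wt{J}$ and $d_j=\e_j$ for $j\in J$. Define $\pi\colon\Z^{\wt{J}}\to\Z^J$ by $\pi(\e_j)=d_j$, and put $\wt{B}=\pi^TB\pi$ and $\wt\Phi=\Phi_{\wt{B}}$. The rule $\partial_d\mapsto\partial_{\pi d}$ preserves brackets, so it gives a group homomorphism $\pi_*$ with $\pi_*T_d=T_{\pi d}$. By uniqueness of the factorization,
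$$(\pi_*\wt\Phi)^\theta_0=\pi_*\big(\wt\Phi_0^{\pi^T\theta}\big).$$

Let $\theta$ be a general point of $n^\perp$. Compute $\wt\Phi$ by (S1), using a sufficiently general line in direction $-\one$ which passes very close to $\pi^T\theta$. The line first crosses the hyperplanes $d^\perp$ with $d\cdot\pi^T\theta<0$, then those with $d\cdot\pi^T\theta=0$, and then the rest. Hence
\begin{equation}\label{e:push}
(\pi_*\wt\Phi)^\theta_0=\prod_d\pi_*\big(\wt\Phi_0^{\theta_d}\big).
\end{equation}
Here $d$ runs over the primitive nonnegative vectors with $\pi d\in\Z_{>0}n$, and $\theta_d$ is a general point of $d^\perp$, as close to $\pi^T\theta$ as we wish. The factors commute.

Suppose first that $\theta$ is close to $Bn$. If $\pi d=rn$, then $\theta_d$ is close to $\pi^TBn=\wt{B}d/r$, so $\wt\Phi_0^{\theta_d}=\In_d(\wt\Phi)$. Thus \eqref{e:push} shows that $\In_n(\pi_*\wt\Phi)$ is the product of the $T_{d_j}$ with $d_j\in\Z_{>0}n$. This holds for all $n$, so $\pi_*\wt\Phi=\Psi$ to order $k$ by (S2).

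Now let $\theta$ be any general point of $n^\perp$, and take $k\geq|n|$. Then \eqref{e:push} gives
$$c_n(\Psi,\theta)=\sum_{\pi d=n}c_d(\wt\Phi,\theta_d).$$
All terms are nonnegative by (S3). Since $(\pi^T\theta)|_J=\theta$, the term with $d=n\in\Z^J$ equals $c_n(\Phi_B,\theta)$ by Lemma~\ref{l:restrict}.
\end{proof}

Call a module $V$ \emph{$\theta$-semistable} if $\theta\cdot\dim V=0$ and $\theta\cdot\dim U\geq0$ for all submodules $U$.

\begin{prop}\label{p:semistable}
Let $Q$ be a quiver with matrix $B$, and let $W$ be any potential on $Q$. Let $n\in N^+$ be primitive and let $\theta$ be a general point of $n^\perp$. If $c_n(\Phi_B,\theta)\neq0$, then there is a $\theta$-semistable module of dimension vector $n$.
\end{prop}
\begin{proof}
We first state the results of \cite{DMe} that we need, for the Serre subcategory of nilpotent representations. Define a slope by $\mu(d)=-\theta\cdot d/|d|$. If $\mu(d)=\mu(d')$, then $|d'|d-|d|d'$ is a multiple of $n$ with coordinate sum zero, so it vanishes. Thus vectors of equal slope are proportional, and the stability condition is generic in the sense of \cite{DMe}.

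On the stack of representations of dimension vector $d$, take the vanishing cycle complex of $\operatorname{Tr}W$, shifted by the dimension of the stack. Let $\mathcal{H}_d$ be the dual of its compactly supported cohomology on the nilpotent locus. Define $\mathcal{H}_d^{ss}$ in the same way on the open substack of slope-semistable representations. In the completed $\Z((t))$-algebra with $Y^dY^{d'}=t^{d\cdot Bd'}Y^{d+d'}$, form the Poincar\'e series
$$A=\sum_{d,i}\dim(\mathcal{H}_d)^i\,t^iY^d,\qquad A_\nu=1+\sum_{\mu(d)=\nu}\sum_i\dim(\mathcal{H}^{ss}_d)^i\,t^iY^d.$$
The wall-crossing theorem \cite[Thm.~B]{DMe} and the integrality theorem \cite[Thm.~A]{DMe} are isomorphisms of cohomologically graded objects. Taking graded dimensions, they give
\begin{equation}\label{e:DM}
A=\prod_{\nu\text{ decreasing}}A_\nu,\qquad A_\nu=\prod_{\mu(d)=\nu}\prod_{i\in\Z}E_{d,i}^{\Omega_{d,i}},
\end{equation}
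where
$$E_{d,i}=\prod_{r\geq0}\big(1+(-1)^it^{i+2r+1}Y^d\big)^{(-1)^i}.$$
The $\Omega_{d,i}$ are the Betti numbers of the BPS cohomology. They are nonnegative integers, and for each $d$ only finitely many are nonzero.

Adjoin commuting Laurent monomials $X^m$ with $Y^dX^m=t^{2d\cdot m}X^mY^d$. In $E_{d,i}^{-1}X^mE_{d,i}$ all but $|d\cdot m|$ factors cancel, and similarly for $Y^{d'}$ in place of $X^m$. So this conjugation is defined over $\Z[t^{\pm1}]$. Setting $t=1$, $X=x$ and $Y=\yh$, it becomes
$$x^m\mapsto x^m\big(1+(-1)^i\yh^d\big)^{(-1)^id\cdot m}.$$
This is $T_d$ if $i$ is even. It is $\prod_{r\geq0}T_{2^rd}$ if $i$ is odd, because $(1-z)^{-1}=\prod_{r\geq0}(1+z^{2^r})$.

By \eqref{e:DM}, the map $u\mapsto A^{-1}uA$ therefore specializes to an element $\Psi\in\GG$. Like $A$, it is independent of $n$ and $\theta$. The factors with $\nu<0$, $\nu=0$ and $\nu>0$ give $\Psi^\theta_+$, $\Psi^\theta_0$ and $\Psi^\theta_-$ respectively. So $\Psi_0^\theta$ is a positive product, and $c_n(\Psi,\theta)=\sum_i\Omega_{n,i}$. If $n=\e_j$, the stack is $B\mathbb{C}^*$ since $Q$ has no loops, so $\Omega_{\e_j,0}=1$.

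These statements hold for all $n$ and $\theta$, so Lemma~\ref{l:monotone} applies to $\Psi$. If $c_n(\Phi_B,\theta)\neq0$, it shows that some $\Omega_{n,i}$ is nonzero, and hence $\mathcal{H}_n^{ss}\neq0$. Vanishing cycles are supported on the critical locus of $\operatorname{Tr}W$, which is cut out by the cyclic derivatives. So this locus contains a nilpotent semistable representation of dimension vector $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:support}]
Take a generic $\theta$ in the positive orthant. By Lemma~\ref{l:framing} and Proposition~\ref{p:semistable}, there is a $(\theta,-n\cdot\theta)$-semistable module $V$ of dimension vector $n+\e_\infty$. Suppose that the submodule generated by $V_\infty$ has dimension vector $n'+\e_\infty$. Then $n'\leq n$ and $\theta\cdot(n'-n)\geq0$, so $n'=n$.
\end{proof}

\section{Proof of the main result}\label{s:main}

We return to a surface graph $G$, and prove the following slightly more general statement.

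\begin{prop}\label{p:main}
Let $\C$ be an anchored $P$-class, and put $g=m(\delta_-)+\sum_{f\in P}\e_f$. Then $\vartheta_g=Z_\C\prod_{f\in P}x_f$.
\end{prop}

We shall build a framed potential for which every module as in Theorem~\ref{t:support} has a height function of $\C$ as its dimension vector. The correspondence between heights and modules is familiar from \cite{MR,CKP}. The point here is that the numbers of generators and relations give exactly $g$, without any consistency hypothesis on $G$.

\begin{proof}
Write $\delta=\delta_-$ and let $H$ be as in Corollary~\ref{c:heights}. Then $H$ vanishes on $P$, on faces with a loop, and on faces which are not internal. For every edge $b\colon i\to f$,
\begin{equation}\label{e:H}
H_i+\delta(b)=H_f+\delta_+(b)\geq H_f.
\end{equation}

\smallskip\noindent\textbf{Step 1: a choice of relations.}
Fix $f\in J$. List its sides in cyclic order as $b_1,a_1,\dots,b_d,a_d$, where the $b_r$ are incoming and indices are taken modulo $d$. Let $\Gamma_f$ be the graph with a vertex $r$ for each $b_r\notin\delta$, and an edge joining $r$ to $r+1$ for each $a_r\in\delta$.

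If all the $a_r$ lie in $\delta$, then $\Gamma_f$ is a cycle and $m(\delta)_f=-1$. This forces $f\in P$, because $\delta$ is lowest. Otherwise $\Gamma_f$ is a disjoint union of paths. In both cases, Lemma~\ref{l:local}(a) shows that exactly $m(\delta)_f+1$ components of $\Gamma_f$ are paths.

If $f\notin P$, then $f$ cannot be raised in $\delta_+$, and we number the sides so that $b_1\notin\delta_+$. If also $H_f=0$, then $b_1\notin\delta$ by \eqref{e:H}, so $1$ is a vertex of $\Gamma_f$. In this case we call its component \emph{exceptional}. Let $R_f$ be the set consisting of
\begin{itemize}
\item the pairs $(b_1,s)$ with $2\leq s\leq H_f$;
\item one pair $(b_r,1)$ for each non-exceptional component of $\Gamma_f$ which is a path, where $r$ is a chosen vertex of that component.
\end{itemize}
If $H_f\geq1$, then $R_f$ has $(H_f-1)+(m(\delta)_f+1)$ elements. If $H_f=0$, it has $m(\delta)_f$ elements for $f\notin P$ and $m(\delta)_f+1$ for $f\in P$. In every case,
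\begin{equation}\label{e:count}
|R_f|=g_f+H_f.
\end{equation}

\smallskip\noindent\textbf{Step 2: the potential.}
Let $Q$ be the quiver on $J$ whose arrows are the edges between distinct internal faces. We treat the other edges as zero arrows. Put $\lambda_v=1$ for white internal vertices and $\lambda_v=-1$ for black ones, with one exception: if $P=\{f_0\}$, choose a vertex $v_0$ of $f_0$ and double $\lambda_{v_0}$. Let $W=\sum_v\lambda_vc_v$.

Form $Q^\sharp$ by adding arrows $q_{f,s}\colon\infty\to f$ for $1\leq s\leq H_f$, and arrows $p_{b,s}\colon f\to\infty$ for $(b,s)\in R_f$. Put $q_{f,s}=0$ for $s>H_f$. Composing paths from right to left, and writing $i$ for the source of $b$, we set
$$W^\sharp=W+\sum_{f\in J}\ \sum_{(b,s)\in R_f}p_{b,s}\big(b\,q_{i,s-\delta(b)}-q_{f,s}\big).$$

Suppose that $x^g\yh^n$ occurs in $\vartheta_g$. By \eqref{e:count} and Theorem~\ref{t:support}, there is a module $V$ of dimension vector $n+\e_\infty$ generated by a vector $u\in V_\infty$. Every nontrivial cycle at $\infty$ kills $u$, because $V$ is nilpotent and $\dim V_\infty=1$. Since $u$ generates $V$, all the $p_{b,s}$ act as zero. Hence $\partial W/\partial a$ vanishes on $V$ for each arrow $a$ of $Q$.

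Put $V_f=0$ for $f\in F\setminus J$, and $u_{f,s}=q_{f,s}u$ for $f\in F$ and $s\geq1$. For each edge $b\colon i\to f$ and each $s>\delta(b)$, define
$$D(b,s)=b\,u_{i,s-\delta(b)}-u_{f,s}\in V_f.$$
The derivative of $W^\sharp$ with respect to $p_{b,s}$, and \eqref{e:H}, show respectively that
\begin{equation}\label{e:zero}
D(b,s)=0\quad\text{if }(b,s)\in R_f\quad\text{or if }s>H_f+\delta_+(b).
\end{equation}

\smallskip\noindent\textbf{Step 3: all the $D(b,s)$ vanish.}
Let $U$ be the submodule that they generate, and let $\mathfrak{m}$ be the ideal generated by the arrows. Since $V$ is nilpotent, it is enough to show that they all lie in $\mathfrak{m}U$.

Fix $f\in J$, a side $a=a_r\colon f\to j$, and $s\geq2-\delta(a)$. Let $v$ and $v'$ be the ends of $a$ shared with $b_r$ and $b_{r+1}$ respectively. Write $c_v=ab_r\pi$ and $c_{v'}=ab_{r+1}\pi'$, where $\pi$ and $\pi'$ are paths starting at $j$. Then
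$$(\lambda_vb_r\pi+\lambda_{v'}b_{r+1}\pi')\,u_{j,s-1+\delta(a)}=0.$$
For $a$ in $Q$ this is the relation $\partial W/\partial a$. Otherwise it holds because $H_j=0$.

Modulo $U$, each edge $b\colon i\to i'$ sends $u_{i,l}$ to $u_{i',l+\delta(b)}$. The path $\pi$ contains exactly $1-\delta(a)-\delta(b_r)$ edges of $\delta$. So $\pi u_{j,s-1+\delta(a)}\equiv u_{i,s-\delta(b_r)}$ modulo $U$, where $i$ is the source of $b_r$, and similarly for $\pi'$. We obtain
$$\lambda_vD(b_r,s)+\lambda_{v'}D(b_{r+1},s)+(\lambda_v+\lambda_{v'})u_{f,s}\in\mathfrak{m}U.$$
The last term is zero. This is clear unless $v_0$ is an end of $a$. In that case, applying \eqref{e:H} along $c_{v_0}$ from $f_0$ up to the start of $a$ gives $H_f\leq1-\delta(a)<s$, so $u_{f,s}=0$. Thus
\begin{equation}\label{e:link}
\lambda_vD(b_r,s)+\lambda_{v'}D(b_{r+1},s)\in\mathfrak{m}U\qquad\text{for }s\geq2-\delta(a_r).
\end{equation}

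Let $s\geq2$. By \eqref{e:link}, each $D(b_r,s)$ is a multiple of $D(b_1,s)$ modulo $\mathfrak{m}U$. If $s\leq H_f$, then $(b_1,s)\in R_f$. Otherwise $s>H_f+\delta_+(b_1)$, since either $b_1\notin\delta_+$, or $f\in P$ and $H_f=0$. So $D(b_1,s)=0$ by \eqref{e:zero}.

Let $s=1$. The $D(b_r,1)$ are indexed by the vertices of $\Gamma_f$. By \eqref{e:link}, those in one component are nonzero multiples of one another modulo $\mathfrak{m}U$. On a component which is a path, one of them vanishes by \eqref{e:zero}: the chosen one, or $D(b_1,1)$ if the component is exceptional. If $\Gamma_f$ is a cycle, then $f=f_0$, and by Lemma~\ref{l:local}(b) exactly one $a_r$ ends at $v_0$. Following \eqref{e:link} around the cycle gives $D(b_1,1)\equiv2^{\pm1}D(b_1,1)$, so $D(b_1,1)\in\mathfrak{m}U$. Hence $U=0$.

\smallskip\noindent\textbf{Step 4: the support.}
We now know that $b\,u_{i,s}=u_{f,s+\delta(b)}$ for every edge $b\colon i\to f$ and every $s\geq1$. Since $u$ generates $V$, the space $V_f$ is spanned by $u_{f,1},\dots,u_{f,H_f}$, so $n_f\leq H_f$. Moreover, $bV_i$ contains all the $u_{f,s}$ with $s>\delta(b)$, so $n_f\leq n_i+\delta(b)$. This says that $\delta^n\geq0$. By Corollary~\ref{c:heights}, $n$ is the height of an element of $\C$.

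\smallskip\noindent\textbf{Step 5: the coefficients.}
We have shown that $\vartheta_g=x^g\sum_h\kappa_h\yh^h$, where $h$ runs over the heights of $\C$ and $\kappa_0=1$. By (T3), $\vartheta_g$ remains a Laurent polynomial after mutation at any $f\in J$. So its coefficient of $x_f^{-1}$ is divisible by $1+\yh_f$.

Suppose that $f\notin P$ can be raised in $\delta^h$. The only admissible vectors in $h+\Z\e_f$ are $h$ and $h+\e_f$, and in both of the corresponding terms $x_f$ has exponent $-1$. Divisibility by $1+\yh_f$ holds separately on each coset of $\Z\e_f$. Hence $\kappa_h=\kappa_{h+\e_f}$. Since $\C$ is connected by such flips, all the $\kappa_h$ equal $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first equality is Proposition~\ref{p:main} with $P=\emptyset$. Reversing the orientation of $\Sigma$ negates the exchange matrix and exchanges raising with lowering, but preserves $m(\delta)$. So Proposition~\ref{p:main} and Lemma~\ref{l:twist} give
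$$\twist{\vartheta_{-m(\delta_+)}}=\sum_{\delta\in\C}x^{m(\delta)}y^{H-h(\delta)},$$
which agrees with $Z_\C$ at $y=1$. Flips do not change which boundary vertices are covered. The last formula follows by summing over the flip classes of $G(I)$ and using Corollary~\ref{c:heights}.
\end{proof}

Combining the theorem with (T3), we obtain:

\begin{corollary}\label{c:positive}
If $\C$ is an anchored flip class, then $Z_\C$ is a Laurent polynomial with nonnegative coefficients in every cluster.
\end{corollary}

The Hamiltonians of \cite[\S3]{GP} are sums over the domino tilings of a cylinder with a given Thurston height. They are sums of polynomials $Z_\C$ for a square grid on an annulus, with all coefficients set to $1$. So Corollary~\ref{c:positive} proves the positivity conjectured there.

\begin{remark}
The theorem lifts to any quantization of the cluster algebra. By \cite[Thms.~1.1, 1.2]{DMa}, the coefficients of a quantum theta function lie in $\Z_{\geq0}[t^{\pm1}]$, are invariant under $t\mapsto t^{-1}$, and specialize to the classical ones. Such a coefficient is constant if its value at $t=1$ is $0$ or $1$. So the quantum theta function is the same sum over $\C$, with bar-invariant monomials.
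\end{remark}

\begin{remark}\label{r:grassmannian}
For a Postnikov diagram, the dimer configurations of $G(I)$ form a single flip class \cite[App.~B]{MuS}. For one of the two orientations of the disc, the twist of Definition~\ref{d:twist} agrees with that of \cite{MS} up to coefficients; see \cite[\S11]{MS} and \cite{CLSW}. Comparing Theorem~\ref{t:main} with \eqref{e:MS} then shows that $\vartheta_{-m(\delta_+)}$ is $[I]$, up to coefficients.
\end{remark}

\section{An example}\label{s:example}

Fix $r\geq1$ and take two oriented $2r$-gons $f_1$ and $f_2$ with alternately coloured vertices. Glue the outgoing sides of $f_1$ bijectively to the incoming sides of $f_2$, respecting colours. The result has Euler characteristic $2-r$, and attaching a collar to its boundary gives a surface graph. Its quiver on internal faces has $r$ arrows $f_1\to f_2$.

The incoming sides of $f_1$, the glued sides, and the outgoing sides of $f_2$ are three dimer configurations, and they form a flip class $\C$. Setting the frozen variables to $1$, we get
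$$Z_\C=\frac{x_2^r+y_1+y_1y_2x_1^r}{x_1x_2}=\vartheta_{(-1,r-1)}.$$
For $r=1$ the surface is a disc, and this is a cluster variable of type $A_2$. For $r=2$ the surface is an annulus, and this is the loop element of the Kronecker quiver. By Theorem~\ref{t:monomial}, it is not a cluster monomial for any $r\geq2$.

\section{Cluster monomials}\label{s:monomial}

In this section we prove Theorem~\ref{t:monomial}. Let $\C$ be an anchored flip class. Let $\Sigma_S$ be a connected component of the union of the closed faces flipped in $\C$, where $S$ denotes the set of faces in this component. Let $\one_S\in\Z^J$ be the indicator vector of $S$.

\begin{lemma}\label{l:euler}
The vector $\one_S$ is the height of an element of $\C$. The space $\Sigma_S$ is a surface with nonempty boundary, and $\one_S\cdot m(\delta_-)=-\chi(\Sigma_S)$.
\end{lemma}
\begin{proof}
A face outside $S$ which touches $\Sigma_S$ has $H=0$. So, by \eqref{e:H}, every edge directed into $S$ from outside lies in $\delta_-$, and no edge directed out of $S$ does. Hence $\delta_-^{\one_S}\geq0$, and Corollary~\ref{c:heights} gives the first claim. Each cycle $c_v$ enters $S$ at most once, since it contains just one edge of $\delta_-$. So the corners at $v$ which belong to $S$ are consecutive, and $\Sigma_S$ is a surface. Its boundary is nonempty because $\C$ is anchored.

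Let $\Sigma_S$ have $n_0$ interior vertices, $n_1$ interior edges and $2l$ boundary edges. Its boundary edges are directed alternately into and out of $S$, so $l$ of them lie in $\delta_-$, and these cover all the vertices on its boundary. The faces of $S$ have $2n_1+2l$ sides in total, of which $n_0+l$ lie in $\delta_-$. By Lemma~\ref{l:local}(a),
$$\one_S\cdot m(\delta_-)=(n_1+l)-|S|-(n_0+l)=-\chi(\Sigma_S).$$
This proves the lemma.
\end{proof}

The following property of cluster monomials is well known in representation-theoretic form.

\begin{lemma}\label{l:negative}
If $\vartheta_g$ is a cluster monomial and $x^g\yh^n$ occurs in it with $n\neq0$, then $n\cdot g<0$.
\end{lemma}
\begin{proof}
Work to order $|n|$. By (T4), we can choose $\theta$ very close to $g$ with $\vartheta_{g,\theta}=x^g$. Move from $\theta$ to the positive orthant in direction $\one$. Each hyperplane $d^\perp$ that we cross has $d\cdot\theta<0$, and hence $d\cdot g\leq0$. If $d\cdot g=0$, the wall-crossing fixes $x^g$. So all these wall-crossings preserve the set of series of the form $x^g(1+\sum_{d\cdot g<0}\kappa_d\yh^d)$. The claim follows from (T1).
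\end{proof}

For the converse we use the planar case \cite[Thm.~B and \S6]{MMSV}, together with \cite[Thm.~2]{Pr}. These results concern a connected plane bipartite graph in which every edge lies in a perfect matching. They say that its perfect matchings are connected by flips at bounded faces, and that their height generating function is the $F$-polynomial of a cluster variable for the quiver on the bounded faces. This cluster variable has denominator vector $(1,\dots,1)$.

\begin{proof}[Proof of Theorem~\ref{t:monomial}]
If $Z_\C$ is a cluster monomial, then Lemmas~\ref{l:euler} and~\ref{l:negative} give $\chi(\Sigma_S)>0$ for each $S$. So each $\Sigma_S$ is a disc.

Conversely, suppose that each $\Sigma_S$ is a disc, and let $G_S=G\cap\Sigma_S$. An edge which meets $G_S$ but is not in it is unaffected by flips. It is absent when a face at the common vertex is flipped, so it lies in no element of $\C$. Hence each element of $\C$ restricts to a perfect matching of $G_S$. Every edge of $G_S$ is a side of a flipped face, so it lies in one of these matchings. The planar results now give
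$$Z_\C=x^{m(\delta_-)}\prod_SF_S(\yh),$$
where $F_S$ is the $F$-polynomial of a cluster variable $z_S$ obtained by mutating only in $S$.

There are no arrows between different sets $S$, so these mutation sequences can be performed independently. This gives a cluster containing all the $z_S$ and all the $x_f$ with $H_f=0$. By the separation formula \cite[Cor.~6.3]{FZ}, $z_S$ is $F_S(\yh)$ times a Laurent monomial in $x$, and the least exponent of $x_f$ in $z_S$ is $0$ for $f\notin S$. For $f\in S$ it is $-1$. Thus $Z_\C=x^k\prod_Sz_S$ for some $k\in\Z^F$. By Lemma~\ref{l:local}(a), the least exponent of $x_f$ in $Z_\C$ is $-1$ if $f$ is flipped, and is nonnegative for the other $f\in J$. So $k_f=0$ for flipped faces and $k_f\geq0$ for the other internal faces, as required.
\end{proof}

The criterion is unchanged if we set $y=1$. Indeed, by Corollary~\ref{c:positive}, if $Z_\C|_{y=1}$ is a monomial in some cluster, then so is $Z_\C$.

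\section{Closed surfaces and future directions}\label{s:closed}

It remains to treat a flip class $\C$ which is not anchored. In this case $\Sigma$ is closed and $J=F$.

\begin{proof}[Proof of Theorem~\ref{t:closed}]
Fix $\delta\in\C$ and define $\wt{\C}$ as in Section~\ref{s:dimer}, with $P=\emptyset$. For each face $f$, the set $\wt{\C}$ contains two vectors which differ by $\e_f$. Let $k$ and $k'$ be the minimum and the maximum of all these vectors. Then $k+\one\leq k'$, and $k+\one$ is admissible, so it lies in $\wt{\C}$ by Lemma~\ref{l:box}. Translation by $\one$ preserves adjacency, so $\wt{\C}+\one=\wt{\C}$.

(a) Fix a face $f$. Any two elements of $\C$ have lifts $h,h'\in\wt{\C}$ with $h_f=h'_f=0$. By Lemma~\ref{l:box}, both are joined to $\min(h,h')$ by paths which do not flip $f$. So $\C$ is a single $\{f\}$-class, and Proposition~\ref{p:main} applies with $P=\{f\}$.

(b) Suppose that a sum $\Theta$ of theta functions, each multiplied by a Laurent monomial in $y$, specializes to $Z_\C$. Since there is no cancellation, $\Theta$ is a finite sum of monomials $x^{m(\delta^h)}y^h$ with $h\in\wt{\C}$. Choose one with $\sum_ih_i$ maximal. Applying Lemma~\ref{l:box} to $h\leq h+\one$, we find a face $f$ which can be raised in $\delta^h$. The only other admissible vector in $h+\Z\e_f$ is $h+\e_f$, which does not occur in $\Theta$. So the coefficient of $x_f^{-1}$ in $\Theta$ is not divisible by $1+\yh_f$. This contradicts (T3).
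\end{proof}

Without the factor $x_f$, even the Laurent property can fail. Take two vertices on the sphere joined by three edges, so that the quiver is an oriented $3$-cycle. The three dimer configurations form one class, and at $y=1$ we have
$$Z_\C=\frac{x_1+x_2+x_3}{x_1x_2x_3}.$$
Mutating at $1,2,3,1$ gives the cluster consisting of the three variables $z_i=x_iZ_\C$. In this cluster, $Z_\C=z_1z_2z_3/(z_1+z_2+z_3)$.

On the torus, the Hamiltonians of Goncharov and Kenyon \cite{GK}, written in face variables, are sums of polynomials $Z_\C$. Theorems~\ref{t:main} and~\ref{t:closed} show that they are positive Laurent polynomials in every cluster which retains at least one face variable of $G$. We do not know whether, on a closed surface of positive genus, $Z_\C$ is a positive Laurent polynomial in every cluster. By Theorem~\ref{t:closed}(b), this cannot be proved by writing $Z_\C$ as a sum of theta functions.

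\end{document}
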